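\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}\newcommand{\cL}{\mathcal L}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cN}{\mathcal N}\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\title[Soler-type equations in external fields]{Nonlinear Dirac equations of Soler type in external fields: bound states and Morse index estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of bound states for Dirac equations with Lorentz invariant self-interaction and external fields, in dimensions two and three, with no symmetry or smallness assumption on the fields. For subcritical nonlinearities of power type on flat tori, we find infinitely many solutions at every frequency above the electric potential. In the whole space we obtain gap solitons for periodic fields, including the critical cubic Soler model in the plane, and bound states for potentials with an attractive tail. The nonlinearity vanishes on the null cone and the Palais--Smale condition may fail. We recover compactness by showing that solutions which escape to infinity along this cone have unbounded relative Morse index.
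\end{abstract}

\maketitle

\section{Introduction}

Nonlinear Dirac equations have long served as models of extended relativistic particles. In this context the self-interaction must be Lorentz invariant, and the standard choice, due to Soler \cite{So}, is a function of the scalar $\overline\psi\psi=\psi^*\beta\psi$. For a power nonlinearity, standing waves $e^{-i\omega t}\psi(x)$ in an external field solve
\begin{equation}\label{eq-intro}
\alpha\cdot(-i\nabla-A)\psi+M\beta\psi+V\psi-K\,|\overline\psi\psi|^{\kappa-1}(\overline\psi\psi)\,\beta\psi=\omega\psi .
\end{equation}
Here $V$ and $A$ are the electric and magnetic potentials, $M$ is the sum of the mass and of a scalar potential, and $K>0$ is a coupling function. The case $\kappa=1$ is the cubic Soler model.

The free equation in $\R^3$ is well understood. A radial ansatz turns it into a planar dynamical system, which was solved in \cite{CV,Me,BCDM}. Esteban and S\'er\'e \cite{ES} introduced a variational method that also covers subcritical nonlinearities not compatible with the ansatz; see \cite{ELS} for a review. The main obstacle for this method is that $\overline\psi\psi$ vanishes on an unbounded cone, the \emph{null cone}, so that a bound on the action gives no bound on the spinor. In \cite{ES} the obstacle is removed by adding a small coercive term and estimating the resulting solutions through the Pohozaev identity.

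That identity comes from the dilations of $\R^3$, and it gives no estimate on a torus or for general variable coefficients. Accordingly, the variational theory with external fields has been developed for nonlinearities that grow in every direction of spinor space, such as $|\psi|^{p-2}\psi$. We refer, e.g., to \cite{BD} for periodic potentials, to \cite{DR} for potentials of Coulomb type and to \cite{DL} for tori. Such assumptions exclude \eqref{eq-intro}.

Non-coercive nonlinearities on the three-dimensional torus have been addressed recently, in the case $M\equiv m$, $A=0$, $V=0$. Wu and Zhang \cite{WZ1,WZ2} found a solution for frequencies close to certain spectral thresholds (see also \cite{Z}). Jiang, Wu and Zhang \cite{JWZ} found one for \emph{almost every} $\omega\in(0,m)$, by the monotonicity trick. They also showed that the Palais--Smale condition can fail, and stated the expectation that a solution exists for every $\omega>0$.

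\medskip
In this paper we replace the Pohozaev identity by a local argument, which is insensitive to the coefficients. If the solutions of the coercive approximations were unbounded, their normalizations would converge to a solution $\phi$ of a linear Dirac equation with values in the null cone. We show that the quadratic form of this equation can be computed exactly on the spinors $i(\alpha\cdot\nabla w)\beta\phi$, with $w$ a real function, and that it has infinitely many negative directions of this type when $\omega>V$. This is incompatible with the Morse index of a min-max solution. As a result, we obtain existence at \emph{every} admissible frequency, both on tori and in the whole space.

\begin{remark}
A priori bounds in terms of the Morse index go back to Bahri and Lions \cite{BL}. They were extended to strongly indefinite systems in \cite{AV} and to Dirac equations with coercive nonlinearities in \cite{I}. Our use of oscillating variations is also akin to the analysis of abnormal extremals in control theory \cite{AS}.
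\end{remark}

The rest of the paper is divided in the following way:
\begin{itemize}
\item[(i)] Section \ref{sec-set} fixes the setting and states Theorems \ref{thm-1}, \ref{thm-2} and \ref{thm-3};
\item[(ii)] Section \ref{sec-reg} constructs solutions of a regularized equation, with uniform bounds on action and index;
\item[(iii)] Section \ref{sec-bound} contains the a priori estimate;
\item[(iv)] Section \ref{sec-lim} completes the proofs of the theorems;
\item[(v)] Appendix \ref{app-mass} deals with Dirac operators with an oscillating mass, and Appendix \ref{app-aux} with two standard auxiliary facts.
\end{itemize}

\section{Setting and main results}\label{sec-set}

\subsection{The Dirac operator}

Let $d\in\{2,3\}$, let $\Lambda$ be a lattice of $\R^d$, and let $\Omega$ be either $\R^d$ or the torus $\R^d/\Lambda$. Spinors take values in $\C^N$.

If $d=2$, then $N=2$, the matrices $\alpha_1,\alpha_2,\beta$ are the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, and we set $\beta':=0$. If $d=3$, then $N=4$, the matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are the Dirac matrices, and $\beta':=b\,\alpha_1\alpha_2\alpha_3\beta$ with a fixed $b\in\R$. In both cases $\alpha_1,\dots,\alpha_d,\beta,\beta'$ are Hermitian and anticommute, and $\alpha_j^2=\beta^2=1$. All vector spaces are regarded as \emph{real}, and $\la\xi,\xi'\ra:=\operatorname{Re}\xi^*\xi'$ on $\C^N$.

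Let $A=(A_j)$, $M$, $V$ be real, bounded and continuous, with $A=0$ if $d=2$. We put
\[
\cD_0:=-i\alpha\cdot\nabla,\qquad \Pi_j:=-i\partial_j-A_j,\qquad \cD:=\sum_j\alpha_j\Pi_j+M\beta,\qquad H:=\cD+V.
\]
The operator $H$ is self-adjoint with domain $H^1(\Omega,\C^N)$. We always assume that
\begin{equation}\label{eq-omega}
\omega>\sup V,\qquad \omega\notin\sigma_{\rm ess}(H),
\end{equation}
and we write $U:=\omega-V$ and $L:=H-\omega=\cD-U$. On a torus the second condition is void.

Define $\Theta\xi:=\sigma_1\bar\xi$ if $d=2$ (the bar is here complex conjugation), and $\Theta:=\alpha_1\alpha_2\alpha_3\beta$ if $d=3$. This is an orthogonal involution of $\C^N$ that anticommutes with $i\alpha_j$ and $\beta$, and also with $\alpha_j$ if $d=3$. Hence $\C^N=\bS_+\oplus\bS_-$, where $\bS_\pm:=\ker(\Theta\mp1)$, and $\cD$ exchanges $\bS_+$-valued and $\bS_-$-valued spinors.

\subsection{The nonlinearity}

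Set
\[
s(\psi)=(s_1,s_2):=\big(\la\psi,\beta\psi\ra,\la\psi,\beta'\psi\ra\big).
\]
Thus $s_1$ is the Lorentz scalar, and $s_2$ is a multiple of the pseudoscalar. We study the equation
\begin{equation}\label{eq-nld}
H\psi-\frac{f(x,|s(\psi)|)}{|s(\psi)|}\,(s_1\beta+s_2\beta')\psi=\omega\psi,
\end{equation}
where the nonlinear term is zero if $s(\psi)=0$. For $\beta'=0$ and $f=K(x)t^\kappa$ this is \eqref{eq-intro}.

\begin{defi}
A continuous function $f:\Omega\times[0,\infty)\to\R$ is \emph{of power type}, with exponents $0<\kappa_0\le\kappa\le\frac1{d-1}$, if $K:=f(\cdot,1)$ is bounded and if, for $t>0$, $f$ is positive, $\partial_tf$ is continuous and
\[
\kappa_0\le t\,\partial_tf(x,t)/f(x,t)\le\kappa .
\]
It is \emph{subcritical} if $\kappa<\frac1{d-1}$. It is \emph{localized} if $\Omega$ is a torus or $K$ vanishes at infinity.
\end{defi}

Finite sums of powers with positive, bounded, continuous coefficients are examples. With $G(x,t):=\int_0^tf(x,\tau)\,d\tau$, the definition gives
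\begin{equation}\label{eq-f}
K\min(t^{\kappa_0},t^\kappa)\le f\le K\max(t^{\kappa_0},t^\kappa),\qquad (1+\kappa_0)G\le tf.
\end{equation}

\subsection{The quadratic form and the relative Morse index}

Let $P^+$, $P^-$, $P^0$ be the spectral projectors of $L$ for $(0,\infty)$, $(-\infty,0]$, $\{0\}$. The last one has finite rank. We endow $Y:=H^{1/2}(\Omega,\C^N)$ with the equivalent Hilbert norm
\[
\|\psi\|^2:=\||L|^{1/2}\psi\|_{L^2}^2+\|P^0\psi\|_{L^2}^2,
\]
denote the dual norm by $\|\cdot\|_*$, and set $Y^\pm:=P^\pm Y$, $J:=P^+-P^-$. The quadratic form $Q$ of $L$ is represented on $Y$ by $J+P^0$. The action functional of \eqref{eq-nld} is
\[
\cL(\psi):=\frac12Q(\psi)-\frac12\int_\Omega G(x,|s(\psi)|).
\]

If $\Omega=\R^d$, the \emph{cells} $\cC_y$, $y\in\Lambda$, are the translates of a fundamental parallelepiped $\cC_0$, and $B_y$ are the translates of an open ball containing $\overline{\cC_0}$. On a torus there is one cell, and $\cC_0=B_0=\Omega$. Let $2^\sharp:=\frac{2d}{d-1}$. Summing the Sobolev inequality $H^{1/2}\subset L^{2^\sharp}$ over the cells, we get
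\begin{equation}\label{eq-W}
\int_\Omega|W||\chi|^2\le C\sup_y\|W\|_{L^d(\cC_y)}\|\chi\|^2 .
\end{equation}
For a Hermitian matrix potential $W$ we write $Q_W(\chi):=Q(\chi)-\int\la\chi,W\chi\ra$.

A quadratic form $\cB$ on $Y$ is \emph{admissible} if it is represented by a self-adjoint operator $T$ with $T-J$ compact. By \eqref{eq-W} and approximation, $Q_W$ is admissible whenever the norms $\|W\|_{L^d(\cC_y)}$ are finite and vanish at infinity. For $0\le\delta<1$, let $Z_\delta(\cB)$ be the spectral subspace of $T$ for $(-\infty,-\delta)$. The spectrum of $T$ is discrete away from $\pm1$. Therefore $\cB\le-c\|\cdot\|^2$ on $Z_0(\cB)$, and the projector on $Z_0(\cB)$ differs from $P^-$ by a compact operator. The \emph{relative Morse index} (see \cite{Ab}) is the Fredholm index
\[
\fm(\cB):=\operatorname{ind}\big(P^-:Z_0(\cB)\to Y^-\big).
\]
We fix increasing subspaces $Y_n^\pm\subset Y^\pm$ of dimension $n$, with dense union, and set $Y_n:=Y_n^+\oplus Y_n^-$.

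\begin{lemma}\label{lem-index}
Let $\cB$ be admissible.
\begin{itemize}
\item[(a)] Let $Z$ be a Hilbert space and $\iota:Z\to Y$ a bounded linear map. If $P^-\iota:Z\to Y^-$ is Fredholm and $\cB(\iota z)<0$ for all $z\ne0$, then $\fm(\cB)\ge\operatorname{ind}(P^-\iota)$.
\item[(b)] If $\cB_n\to\cB$ in norm, then for large $n$ the form $\cB_n$ is negative definite on a subspace of $Y_n$ of dimension $n+\fm(\cB)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $P$ be the projector on $Z_0(\cB)$. Since $\cB\ge0$ on $\ker P$, the map $P\iota$ is injective. As $P^-P\iota-P^-\iota$ is compact, $P\iota:Z\to Z_0(\cB)$ is Fredholm with index $\operatorname{ind}(P^-\iota)-\fm(\cB)$. This number is therefore nonpositive.

(b) Let $T_n$ represent $\cB_n$, and let $P_n$ be the projector on $Y_n$. The operators $J+P_n(T_n-J)P_n$ converge to $T$ in norm. Their forms are eventually negative on $Z_0(\cB)$, and so have relative index at least $\fm(\cB)$ by (a). That relative index is the Morse index of $\cB_n|_{Y_n}$ minus $n$.
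\end{proof}

\subsection{Main results}

\begin{defi}[Bound states]
A \emph{bound state of frequency $\omega$} is a nonzero solution $\psi\in H^1(\Omega,\C^N)$ of \eqref{eq-nld}.
\end{defi}

By Lemma \ref{lem-regularity}, it suffices to find nonzero distributional solutions in $Y$.

\begin{thm}[Infinitely many bound states]\label{thm-1}
Let $f$ be subcritical and localized. For every $\omega$ satisfying \eqref{eq-omega} there is a sequence of bound states of frequency $\omega$ whose action tends to $+\infty$. In particular, on a torus this holds for every $\omega>\sup V$.
\end{thm}

\begin{thm}[Gap solitons]\label{thm-2}
Let $\Omega=\R^d$ and $f=K(x)t^\kappa$, with $0<\kappa<\frac12$ if $d=3$ and $0<\kappa\le1$ if $d=2$. Let $A$, $M$, $V$ and $K>0$ be continuous and $\Lambda$-periodic. Then there is a bound state for every frequency $\omega>\sup V$ with $\omega\notin\sigma(H)$.
\end{thm}

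\begin{thm}[Potentials with an attractive tail]\label{thm-3}
Let $\Omega=\R^d$, $A=0$, $M\equiv m>0$, $\beta'=0$ and $f=t^\kappa$ with $0<\kappa<\frac1{d-1}$. Assume that $V$ vanishes at infinity and that $V(x)\le-c|x|^{-2}$ for some $c>0$ and all large $|x|$. Then there is a bound state for every frequency $\omega\in(\sup V,m)$ that is not an eigenvalue of $H$.
\end{thm}

Theorem \ref{thm-1} confirms the expectation of \cite{JWZ} for Soler-type nonlinearities of power type. For these it replaces one solution at almost every $\omega\in(0,m)$ with infinitely many at every $\omega>0$, and it allows external fields. The hypotheses of \cite{JWZ} also include nonlinearities that are not convex functions of the Lorentz invariants; we make no claim about those.

Theorems \ref{thm-2} and \ref{thm-3} are counterparts, for the Lorentz invariant interaction, of the existence results of \cite{BD} and \cite{DR}. The former applies to every spectral gap above $\sup V$. The latter applies, for instance, to the Coulomb potential of any finite system of smeared nuclei. The condition $\omega>\sup V$ is the form that the assumption $\omega>0$ of \cite{ES} takes in an electric field.

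\begin{remark}
The exponent $\kappa=\frac1{d-1}$ is critical for the Sobolev embedding of $H^{1/2}$. Thus Theorem \ref{thm-2} contains the planar cubic Soler model, which is critical. The cubic model in dimension three is supercritical and is not covered.
\end{remark}

\section{Solutions of the regularized equation}\label{sec-reg}

Throughout this section $f$ is subcritical and localized.

\subsection{Preliminary results}

In the spirit of \cite{ES}, we make the nonlinearity coercive. For $0<\eps\le1$ let
\[
s_\eps(\psi):=\big(s(\psi),\eps|\psi|^2\big)\in\R^3,\qquad \cL_\eps(\psi):=\frac12Q(\psi)-\frac12\int_\Omega G(x,|s_\eps(\psi)|).
\]
Given $\psi$, we abbreviate $t=|s_\eps(\psi)|$, $f=f(x,t)$, $G=G(x,t)$, and we define
\begin{equation}\label{eq-pot}
W:=\frac ft\big(s_1\beta+s_2\beta'+\eps^2|\psi|^2\big),
\end{equation}
with $W=0$ where $\psi=0$. Then $|W|\le Cf$, and the last term in \eqref{eq-pot} is at most $\eps f$.

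Since $t\ge\eps|\psi|^2$, the integrand $G$ is $C^2$ in $\psi$, with Hessian bounded by $C_\eps f$. The embeddings $Y\subset L^r(K\,dx)$, $2\le r<2^\sharp$, are compact. Hence $\cL_\eps\in C^2(Y)$, the gradient of its nonlinear part is compact, and its Hessians $\cL_\eps''(\psi)$ are admissible. The critical points solve $L\psi=W\psi$.

\begin{lemma}\label{lem-hess}
For $\psi,\chi\in Y$ and every real $h\in C_c(\Omega)$,
\[
\cL_\eps''(\psi)[\chi]\le Q_W(\chi)-2\int h\la\beta\psi,\chi\ra+\int\frac{(1+t)h^2}{2\kappa_0K}.
\]
\end{lemma}

\begin{proof}
The Hessian of $z\mapsto G(x,|z|)$ at $|z|=t>0$ has eigenvalues $\partial_tf$ and $f/t$, both at least $\kappa_0f/t$. The derivative of $s_1$ in the direction $\chi$ is $2\la\beta\psi,\chi\ra$. So, where $\psi\ne0$, the second derivative of $\frac12G(x,|s_\eps(\psi)|)$ in the direction $\chi$ is at least
\[
\la\chi,W\chi\ra+2\kappa_0\frac ft\la\beta\psi,\chi\ra^2\ \ge\ \la\chi,W\chi\ra+2h\la\beta\psi,\chi\ra-\frac{t\,h^2}{2\kappa_0f}.
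\]
By \eqref{eq-f}, $t/f\le(1+t)/K$. Where $\psi=0$, the second derivative and $W$ vanish.
\end{proof}

The action does not control $\psi$ uniformly in $\eps$, but it does control $W$.

\begin{lemma}\label{lem-pot}
Assume that $\cL_\eps'(\psi)\psi=0$ and $\cL_\eps(\psi)\le\bar c$, and set $q:=1+1/\kappa>d$. The following hold with constants that depend on $f$, $\eps$, $\psi$ only through $\bar c$, $\kappa_0$ and a bound for $\sup K$.
\begin{itemize}
\item[(a)] $\cL_\eps(\psi)=\frac12\int(tf-G)$, $\int tf\le C$, and $t\le1+tf/K$.
\item[(b)] $\int_{\{f>R\}}f^d\le CR^{d-q}$ for $R\ge\sup K$.
\item[(c)] $\|f\|_{L^d(\cC_y)}\le C$ for all $y$. For each $\eta>0$, at most $C_\eta$ cells satisfy $\|f\|_{L^d(\cC_y)}>\eta$, and on each of them $\sup_{\cC_y}K\ge1/C_\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $Q(\psi)=\int\la\psi,W\psi\ra=\int tf$, so (a) follows from \eqref{eq-f}. Let $\kappa'=\kappa$ where $t\ge1$ and $\kappa'=\kappa_0$ elsewhere. By \eqref{eq-f} and $\kappa'\le1$,
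\[
f^{1+1/\kappa'}\le K^{1/\kappa'}tf\le CKtf .
\]
This gives (b), because $f>K$ forces $t>1$. Since $d\le1+1/\kappa'\le1+1/\kappa_0$, it also gives $f^d\le\eta'+C_{\eta'}Ktf$ for each $\eta'>0$. Integrating over the cells yields (c).
\end{proof}

\subsection{Scalar potentials with large index}

To bound the min-max levels independently of $\eps$, we need real functions $g$ for which $\fm(Q_{g\beta})$ is large. We eliminate one component of the spinor, as in \cite{DES}, but with respect to the splitting $\bS_+\oplus\bS_-$.

Let $g\in L^\infty_c$, that is, bounded with compact support. For $u\in H^1(\Omega,\bS_+)$ and $v\in H^{1/2}(\Omega,\bS_-)$, completing the square gives
\begin{equation}\label{eq-square}
Q_{g\beta}(u+v)=a_g(u)-\int U\big|v-U^{-1}(\cD-g\beta)u\big|^2,
\end{equation}
where
\[
a_g(u):=\int\Big(U^{-1}|(\cD-g\beta)u|^2-U|u|^2\Big).
\]
The form $a_0$ is closed and bounded below on $L^2(\Omega,\bS_+)$. Let $\cA=\cD U^{-1}\cD-U$ be its operator, and $\cN$ the spectral subspace of $\cA$ for $(-\infty,0)$. Since $\cA$ is bounded on $\cN$,
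\begin{equation}\label{eq-N}
\|u\|_{H^1}+\|U^{-1}\cD u\|_{H^1}\le C\|u\|_{L^2},\qquad u\in\cN .
\end{equation}

\begin{lemma}\label{lem-N}
\begin{itemize}
\item[(a)] The restriction of $P^-$ to $Z:=\cN\oplus H^{1/2}(\Omega,\bS_-)$ is injective, and its range is closed with codimension at most $\dim\ker L$ in $Y^-$.
\item[(b)] For every real $\zeta\in C_c^\infty(\Omega)$, the map $u\mapsto\zeta u$ is compact from $\cN$ to $H^1$. Moreover, $a_0((1-\zeta)u)<0$ for all $u\ne0$ in a closed subspace $\cN_\zeta\subset\cN$ of finite codimension.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq-N}, $Z$ is closed in $Y$. By \eqref{eq-square}, $Q\le0$ on $Z$, so $\|P^+z\|\le\|P^-z\|$ there. Hence the restriction is injective with closed range.

Let $\nu=u+v\in Y^-$ be orthogonal to this range and to $\ker L$. Then $Q(\nu,z)=0$ for all $z\in Z$. Taking $z\in H^{1/2}(\Omega,\bS_-)$ gives $\cD u=Uv$, and so $u\in H^1$. Taking $z\in\cN$ then gives $a_0(u,z)=0$, whence $a_0(u)\ge0$. Thus $-\|\nu\|^2=Q(\nu)=a_0(u)\ge0$, and $\nu=0$.

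(b) We have $\cD(\zeta u)=\zeta U(U^{-1}\cD u)-i(\alpha\cdot\nabla\zeta)u$. Compactness follows from \eqref{eq-N} and Rellich's theorem. Next, the identity $L(u+U^{-1}\cD u)=\cA u$ turns a singular Weyl sequence of $\cA$ at $0$ into one of $L$. So $0\notin\sigma_{\rm ess}(\cA)$, and on $\cN$
\[
a_0((1-\zeta)u)\le-c\|u\|_{L^2}^2+C\|\zeta u\|_{H^1}\|u\|_{L^2}.
\]
A compact map has arbitrarily small norm on suitable closed subspaces of finite codimension, and the claim follows.
\end{proof}

\begin{prop}\label{prop-g}
For every $k\ge1$ there is a real $g\in L_c^\infty$ with $\fm(Q_{g\beta})\ge k$.
\end{prop}

\begin{proof}
Fix a small ball $B$ and $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $B$. Let $0<2\eta<\inf U$. Given $\ell\ge1$, choose disjoint balls $B^1,\dots,B^\ell\subset B$, with centers $x^l$, such that $|A-A(x^l)|\le\eta$ on $B^l$.

Apply Lemma \ref{lem-mass} in each ball, and multiply the resulting spinor by $e^{iA(x^l)\cdot x}$. This preserves $\bS_+$, which is a complex subspace if $d=3$. We obtain smooth real functions $\mu_l$ and nonzero $\varphi_l\in C_c^\infty(B^l,\bS_+)$ such that
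\[
\|(\alpha\cdot\Pi+\mu_l\beta)\varphi_l\|_{L^2}\le2\eta\|\varphi_l\|_{L^2}.
\]
Set $g:=M-\mu_l$ on $B^l$ and $g:=0$ elsewhere, so that $a_g(\varphi_l)<0$. Define
\[
\iota(u,v,\xi):=(1-\zeta)u+v+\sum_l\xi_l\varphi_l\qquad\text{on }\ \cN_\zeta\times H^{1/2}(\Omega,\bS_-)\times\R^\ell .
\]
As $(1-\zeta)u$ vanishes on $B$, the form $a_g$ on the $\bS_+$-component equals $a_0((1-\zeta)u)+\sum\xi_l^2a_g(\varphi_l)$. By \eqref{eq-square}, $Q_{g\beta}\circ\iota$ is negative away from the origin. By Lemma \ref{lem-N}, $P^-\iota$ is Fredholm, with index at least
\[
\ell-\operatorname{codim}_{\cN}\cN_\zeta-\dim\ker L .
\]
Since $\zeta$ does not depend on $\ell$, we conclude by Lemma \ref{lem-index}(a).
\end{proof}

\subsection{Critical points with bounded action and index}

For $g\in L^\infty_c$ put
\[
E(g):=\frac12\int_\Omega\ \sup_{t\ge0}\big(|g|t-G(x,t)\big)<\infty .
\]

\begin{prop}\label{prop-minmax}
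There are positive numbers $\rho_k\to\infty$ with the following property. If $g\in L_c^\infty$ and $\fm(Q_{g\beta})\ge k\ge1$, then for every $\eps\in(0,1]$ there is a critical point $\psi$ of $\cL_\eps$ with
\[
\rho_k\le\cL_\eps(\psi)\le E(g),\qquad \fm(\cL_\eps''(\psi))\le k .
\]
\end{prop}

\begin{proof}
By \eqref{eq-f} and the compact embeddings, there are $\gamma_k\to0$, independent of $\eps$, such that
\[
\cL_\eps(\psi)\ge\tfrac12\|\psi\|^2-\gamma_k\big(\|\psi\|^{2+2\kappa_0}+\|\psi\|^{2+2\kappa}\big)\qquad\text{on }Y^+\ominus Y^+_{k-1}.
\]
Hence $\cL_\eps\ge\rho_k>0$ on a sphere of this subspace, with $\rho_k\to\infty$. The subspace meets $Y_n$ in codimension $n+k-1$.

By Lemma \ref{lem-index}(b), for large $n$ we have $Q_{g\beta}\le0$ on a subspace of $Y_n$ of dimension $n+k$. On that subspace $Q(\psi)\le\int|g|t$, so $\cL_\eps\le E(g)$.

Finally, $G(x,\lambda t)\ge\lambda^{1+\kappa_0}G(x,t)$ for $\lambda\ge1$, and $\int G>0$ for $\psi\ne0$. Thus $\cL_\eps\to-\infty$ at infinity in $Y_n$. Lemma \ref{lem-finite} now gives a critical point $\psi_n$ of $\cL_\eps|_{Y_n}$, with value in $[\rho_k,E(g)]$ and Morse index at most $n+k$.

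We let $n\to\infty$ with $\eps$ fixed. Suppose that $\|\psi_n\|\to\infty$ along a subsequence, and put $\phi_n:=\psi_n/\|\psi_n\|$. Lemma \ref{lem-pot}(a) and $t_n\ge\eps|\psi_n|^2$ imply that $\int|W_n||\phi_n|^2\to0$ and that $\phi_n\to0$ in $L^2_{\rm loc}$. In particular $P^0\phi_n\to0$. Testing the equation with $J\phi_n\in Y_n$, we find
\[
1-\|P^0\phi_n\|^2=\int\la W_n\phi_n,J\phi_n\ra\longrightarrow0,
\]
by the Cauchy--Schwarz inequality, \eqref{eq-W} and Lemma \ref{lem-pot}(c). This is impossible.

So $(\psi_n)$ is bounded. Since $\nabla\cL_\eps-J$ is compact, a subsequence converges in $Y$ to a critical point $\psi$. The index bound follows from Lemma \ref{lem-index}(b).
\end{proof}

\section{Boundedness of solutions with bounded index}\label{sec-bound}

We now let $\eps$ tend to zero, and we allow the nonlinearity to vary too.

\begin{defi}
An \emph{approximating sequence} consists of numbers $\eps_n\to0$, subcritical localized functions $f_n$, and nonzero critical points $\psi_n$ of the corresponding functionals $\cL_n$, such that:
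\begin{itemize}
\item[(i)] $\sup K_n$, $\cL_n(\psi_n)$ and $\fm(\cL_n''(\psi_n))$ are bounded above;
\item[(ii)] $f_n$ has exponents $\kappa_0\le\kappa_n$, with $\kappa_0$ fixed;
\item[(iii)] either $\sup_n\kappa_n<\frac1{d-1}$, or $\Omega=\R^2$.
\end{itemize}
\end{defi}

We fix such a sequence and denote by $W_n$ the potentials \eqref{eq-pot}. All constants below are independent of $n$.

\subsection{Uniform linear estimates}

To reach the critical exponent in the plane, we use the following theorem of Nachman, Regev and Tataru \cite[Theorem 1.1]{NRT}. If $a\in L^2(\R^2)$ and $z\in\dot H^{1/2}(\R^2)$, then
\begin{equation}\label{eq-NRT}
\|z\|_{\dot H^{1/2}}\le C\,\|\bar\partial z+a\bar z\|_{\dot H^{-1/2}},
\end{equation}
where $C$ depends only on a bound for $\|a\|_{L^2}$.

\begin{lemma}\label{lem-lin}
There are $C>0$ and sets $S_n$ of at most $C$ lattice points, with $\sup_{\cC_y}K_n\ge1/C$ for $y\in S_n$, such that
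\begin{equation}\label{eq-lin}
\|\chi\|\le C\Big(\|(L-\tau W_n)\chi\|_*+\|P^0\chi\|+\sum_{y\in S_n}\|\chi\|_{L^2(B_y)}\Big)
\end{equation}
for all large $n$, all $\tau\in[0,1]$ and all $\chi\in Y$.
\end{lemma}

\begin{proof}
We first show that, for $\chi$ supported in some $B_y$,
\begin{equation}\label{eq-loc}
\|\chi\|\le C\big(\|(L-\tau W_n)\chi\|_*+\|\chi\|_{L^2}\big).
\end{equation}
If $\sup\kappa_n<\frac1{d-1}$, Lemma \ref{lem-pot}(b) writes $W_n$ as the sum of a uniformly bounded potential and one with arbitrarily small $L^d$ norm. Then \eqref{eq-loc} follows from \eqref{eq-W} and $\|\chi\|\le\|L\chi\|_*+\|P^0\chi\|$.

If $\Omega=\R^2$, then on $B_y$ we have $\tau W_n=g\sigma_3+r$, with $g$ and $r$ real, $\|g\|_{L^2(B_y)}\le C$ and $\|r\|_{L^2(B_y)}\le C\eps_n$. Extend $g$ by zero and let $h:=(\cD_0-g\sigma_3)\chi$. The functions $z_\pm:=\chi_1\pm\bar\chi_2$ satisfy
\[
2i\bar\partial z_\pm\mp g\,\bar z_\pm=-h_2\pm\bar h_1 .
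\]
On distributions supported in $B_y$, the homogeneous and inhomogeneous norms of order $\pm\frac12$ are equivalent. So \eqref{eq-NRT} gives $\|\chi\|\le C\|h\|_*$. Now $h=(L-\tau W_n)\chi+(r+U-M\beta)\chi$, and the term $r\chi$ can be absorbed for large $n$. This proves \eqref{eq-loc}.

Applying \eqref{eq-loc} after multiplication by a cutoff function, we get, for every $\chi\in Y$,
\begin{equation}\label{eq-loc2}
\|\chi\|_{L^{2^\sharp}(\cC_y)}\le C\big(\|(L-\tau W_n)\chi\|_*+\|\chi\|_{L^2(B_y)}\big).
\end{equation}
Let $S_n$ label the cells singled out in Lemma \ref{lem-pot}(c) for a given $\eta$. By \eqref{eq-W} and H\"older's inequality,
\[
\|\chi\|\le\|(L-\tau W_n)\chi\|_*+\|P^0\chi\|+C\eta\|\chi\|+C\sum_{y\in S_n}\|\chi\|_{L^{2^\sharp}(\cC_y)} .
\]
It remains to fix $\eta$ small and use \eqref{eq-loc2}.
\end{proof}

\begin{lemma}\label{lem-neg}
There are $\delta,C_0>0$ such that, for large $n$, the map $P^-:Z_\delta(Q_{W_n})\to Y^-$ has index at least $-C_0$.
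\end{lemma}

\begin{proof}
Let $T_\tau$ represent $Q_{\tau W_n}$, so that $\|T_\tau\chi\|=\|(L-\tau W_n)\chi\|_*$. The embeddings $Y\subset L^2(B_y)$ are compact, uniformly in $y$. Hence the last two terms of \eqref{eq-lin} can be absorbed on a subspace of codimension at most some constant $C_1$. On it, $\|T_\tau\chi\|\ge2\delta\|\chi\|$ for a fixed $\delta\in(0,1)$. The spectral subspace of $T_\tau$ for $[-\delta,\delta]$ thus has dimension at most $C_1$, and
\begin{equation}\label{eq-step}
\operatorname{ind}\big(P^-:Z_\delta(Q_{\tau W_n})\to Y^-\big)\ge\fm(Q_{\tau W_n})-C_1 .
\end{equation}

By \eqref{eq-W}, $\|T_\tau-T_{\tau'}\|\le C_2|\tau-\tau'|$. If $|\tau-\tau'|\le\delta/C_2$, then $Q_{\tau'W_n}$ is negative on $Z_\delta(Q_{\tau W_n})$, and Lemma \ref{lem-index}(a) gives $\fm(Q_{\tau'W_n})\ge\fm(Q_{\tau W_n})-C_1$. A bounded number of such steps leads from $\tau=0$ to $\tau=1$. So $\fm(Q_{W_n})\ge\fm(Q)-C$, and \eqref{eq-step} with $\tau=1$ concludes the proof.
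\end{proof}

\subsection{Solutions with values in the null cone}

The next lemma is the central point of the paper.

\begin{lemma}\label{lem-null}
Let $W=g\beta+g'\beta'$ with real $g,g'\in L^d_{\rm loc}$. Let $\phi\in Y\setminus\{0\}$ satisfy $L\phi=W\phi$ and $s(\phi)=0$ a.e. For real $w\in C_c^\infty(\Omega)$ set
\[
\chi_w:=i(\alpha\cdot\nabla w)\beta\phi,\qquad e_w:=(L-W)\chi_w-(\Delta w)\beta\phi .
\]
Then $\la\beta\phi,\chi_w\ra=0$ a.e. Moreover, for every $\ell\ge1$ and $\delta>0$ there is an $\ell$-dimensional space $X\subset C_c^\infty(\Omega,\R)$ such that
\begin{equation}\label{eq-null}
Q_W(\chi_w)+\delta^{-1}\|e_w\|_*^2<0\qquad\text{for all }w\in X\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r:=\frac{2d}{d+1}$, the conjugate exponent of $2^\sharp$. We have $W\phi\in L^r_{\rm loc}$, so $\phi\in W^{1,r}_{\rm loc}$ by elliptic regularity. Therefore the stress tensor
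\[
\Sigma_{jk}:=\la\phi,\alpha_k\Pi_j\phi\ra
\]
is locally integrable. Multiplying the equation by $\phi$ and using $s(\phi)=0$, we obtain
\begin{equation}\label{eq-trace}
\operatorname{tr}\Sigma=U|\phi|^2 .
\end{equation}

The matrix $\Gamma:=i(\alpha\cdot\nabla w)\beta$ is Hermitian, anticommutes with $\beta$ and commutes with $\beta'$. In particular $\la\beta\phi,\Gamma\phi\ra=0$. Furthermore,
\[
\Gamma^2=|\nabla w|^2,\qquad \Gamma\alpha_j\Gamma=|\nabla w|^2\alpha_j-2\,\partial_jw\,(\alpha\cdot\nabla w),\qquad -i\sum_j\alpha_j\partial_j\Gamma=(\Delta w)\beta .
\]
By the last identity, no second derivatives of $w$ appear in $e_w$:
\begin{equation}\label{eq-e}
e_w=\sum_j\alpha_j\Gamma\Pi_j\phi+(M\beta-W-U)\Gamma\phi=\sum_k(\partial_kw)\,h_k,
\end{equation}
with spinors $h_k\in L^r_{\rm loc}$ independent of $w$. The other identities and $s(\phi)=0$ give
\[
\la\chi_w,e_w\ra=|\nabla w|^2\big(\operatorname{tr}\Sigma-U|\phi|^2\big)-2\sum_{j,k}\Sigma_{jk}\,\partial_jw\,\partial_kw .
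\]
In view of \eqref{eq-trace}, we arrive at
\begin{equation}\label{eq-key}
Q_W(\chi_w)=-2\int\sum_{j,k}\Sigma_{jk}\,\partial_jw\,\partial_kw .
\end{equation}

Choose a real $\theta\in C_c^\infty$, supported in a small ball, with $\theta\phi\ne0$. Since $U>0$, \eqref{eq-trace} provides an index $j$ with $c:=\int\theta^2\Sigma_{jj}>0$. For $\xi\in\R^\ell$ and $\lambda>0$ let
\[
w:=\theta\sum_{l=1}^\ell\xi_l\,\frac{\sin(l\lambda x_j)}{l\lambda}.
\]
By \eqref{eq-key} and the Riemann--Lebesgue lemma, $Q_W(\chi_w)\to-c|\xi|^2$ as $\lambda\to\infty$.

Also $\|e_w\|_*\to0$. Indeed, $\nabla w$ has fixed support and tends to zero weakly-$*$ in $L^\infty$. If the $h_k$ in \eqref{eq-e} are in $L^2_{\rm loc}$, the claim follows from the local compactness of $L^2\subset H^{-1/2}$. The general case follows by approximation, since $L^r\subset H^{-1/2}$.

Both limits are uniform on $|\xi|=1$, so \eqref{eq-null} holds for large $\lambda$.
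\end{proof}

\subsection{The a priori estimate}

\begin{prop}\label{prop-bound}
Consider an approximating sequence such that $\inf_nK_n$ is bounded away from zero on compact sets and $\psi_n/\|\psi_n\|\rightharpoonup\phi\ne0$ in $Y$. Then $(\psi_n)$ is bounded in $Y$.
\end{prop}

\begin{proof}
Suppose that $\|\psi_n\|\to\infty$ along a subsequence. The spinors $\phi_n:=\psi_n/\|\psi_n\|$ converge to $\phi$ in $L^2_{\rm loc}$. By Lemma \ref{lem-pot}(a), $t_n=|s_{\eps_n}(\psi_n)|$ is bounded in $L^1_{\rm loc}$, and therefore $s(\phi)=0$. By Lemma \ref{lem-pot}(c) and $\eps_n\to0$, we may assume that
\[
W_n\rightharpoonup W=g\beta+g'\beta'\qquad\text{in }L^d_{\rm loc}.
\]
Then $L\phi=W\phi$. Take $\delta$ and $C_0$ from Lemma \ref{lem-neg}, any $\ell\ge1$, and $X$ from Lemma \ref{lem-null}. Fix a norm $|\cdot|$ on $X$.

For $w\in X$ we have $(W_n-W)\chi_w\to0$ in $H^{-1/2}$. This follows from local compactness if $\chi_w$ is bounded, and in general by approximating $\chi_w$ in $L^{2^\sharp}$. Consequently, uniformly on $|w|=1$,
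\[
e_{w,n}:=(L-W_n)\chi_w-(\Delta w)\beta\phi_n\to e_w\ \text{ in }H^{-1/2},\qquad Q_{W_n}(\chi_w)\to Q_W(\chi_w),
\]
and $\int\Delta w\,\la\beta\phi_n,\chi_w\ra\to0$.

Let $\nu\in Z_\delta(Q_{W_n})$. Lemma \ref{lem-hess}, with $h=\Delta w/\|\psi_n\|$, yields
\begin{align*}
\cL_n''(\psi_n)[\nu+\chi_w]
&\le Q_{W_n}(\nu+\chi_w)-2\int\Delta w\,\la\beta\phi_n,\nu+\chi_w\ra+o(1)|w|^2\\
&\le-\delta\|\nu\|^2+2\|e_{w,n}\|_*\|\nu\|+Q_W(\chi_w)+o(1)|w|^2\\
&\le\delta^{-1}\|e_w\|_*^2+Q_W(\chi_w)+o(1)|w|^2 ,
\end{align*}
with $o(1)$ independent of $\nu$ and $w$. For large $n$, the third line is negative if $w\ne0$, by \eqref{eq-null}. The second line is negative if $w=0$ and $\nu\ne0$.

We apply Lemma \ref{lem-index}(a) to the map $(\nu,w)\mapsto\nu+\chi_w$ and obtain $\fm(\cL_n''(\psi_n))\ge\ell-C_0$ for large $n$. As $\ell$ is arbitrary, this contradicts the bound on the index.
\end{proof}

\section{Passage to the limit}\label{sec-lim}

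We pass to subsequences without further notice. For any approximating sequence, \eqref{eq-lin} with $\tau=1$ shows that $\phi_n:=\psi_n/\|\psi_n\|$ satisfies
\begin{equation}\label{eq-nonvan}
1\le C\Big(\|P^0\phi_n\|+\sum_{y\in S_n}\|\phi_n\|_{L^2(B_y)}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Fix $k$, and take $f_n=f$, $\eps_n=1/n$. Propositions \ref{prop-g} and \ref{prop-minmax} give an approximating sequence with $\cL_n(\psi_n)\ge\rho_k$. Since $f$ is localized, all the sets $S_n$ lie in one finite set. By \eqref{eq-nonvan} the weak limit of $\phi_n$ is nonzero, and so $(\psi_n)$ is bounded by Proposition \ref{prop-bound}.

Let $\psi_n\rightharpoonup\psi$. The convergence is strong in $L^r(K\,dx)$ for $2\le r<2^\sharp$. We can thus pass to the limit in the equation, and in the formula for the action in Lemma \ref{lem-pot}(a). Hence $\psi$ solves \eqref{eq-nld} and $\cL(\psi)\ge\rho_k$. Since $\rho_k\to\infty$, the theorem follows.
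\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Let $\eps_n=1/n$ and
\[
f_n:=e^{-|x|/n}K(x)\,t^{\kappa_n},
\]
where $\kappa_n=\kappa$ in the subcritical case, and $\kappa_n=\frac n{n+1}$ if $d=2$ and $\kappa=1$. Fix $g\in L_c^\infty$ with $\fm(Q_{g\beta})\ge1$. The numbers $E_n(g)$ associated with $f_n$ are bounded. So Proposition \ref{prop-minmax}, with $k=1$, gives an approximating sequence. Here $P^0=0$, and
\[
\|\psi_n\|=\|W_n\psi_n\|_*\le C\|\psi_n\|^{1+2\kappa_n}.
\]
Hence $\|\psi_n\|\ge c>0$.

By \eqref{eq-nonvan} there are $y_n\in S_n$ with $\|\phi_n\|_{L^2(B_{y_n})}\ge c$. Since $\sup_{\cC_{y_n}}K_n\ge1/C$, we may assume that $e^{-|y_n|/n}\to\vartheta\in(0,1]$. Translation by $y_n$ commutes with $L$, and so it preserves the norm and the relative index. After this translation, $K_n\to\vartheta K$ locally uniformly and $\phi_n\rightharpoonup\phi\ne0$.

By Proposition \ref{prop-bound}, $(\psi_n)$ is bounded. Therefore $\psi_n\rightharpoonup\psi\ne0$, with strong convergence in $L^{1+2\kappa}_{\rm loc}$ because $1+2\kappa<2^\sharp$. The limit solves \eqref{eq-nld} with $\vartheta K$ in place of $K$, and $\vartheta^{1/(2\kappa)}\psi$ is the required bound state.
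\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Here $\sigma_{\rm ess}(H)=\R\setminus(-m,m)$, $0<\omega<m$ and $P^0=0$.

Choose $\zeta\in C_c^\infty$ equal to $1$ on a ball outside which $U\le m$. Since $\|\cD u\|_{L^2}\ge m\|u\|_{L^2}$, we have $a_0((1-\zeta)u)\ge0$ for all $u$. By Lemma \ref{lem-N}(b), $\cN$ has finite dimension. By density, $a_0$ is negative definite on some $\cN_0\subset C_c^\infty(\R^d,\bS_+)$ with $\dim\cN_0=\dim\cN$.

By Lemma \ref{lem-N}(a), the restriction of $P^-$ to $H^{1/2}(\R^d,\bS_-)$ has index $-\dim\cN$. So \eqref{eq-square} and Lemma \ref{lem-index}(a) show that, for $g\in L^\infty_c$,
\begin{equation}\label{eq-crit}
a_g\text{ negative definite on a space of dimension }\dim\cN+1\ \Longrightarrow\ \fm(Q_{g\beta})\ge1 .
\end{equation}

Let $q=1+1/\kappa$ and
\[
c_*:=\inf\big\{\|g\|_{L^q}^q:\ g\in L_c^\infty,\ \fm(Q_{g\beta})\ge1\big\},
\]
which is finite by Proposition \ref{prop-g}. Take $\eps_n=1/n$, $K_n=e^{-|x|/n}$ and $f_n=K_nt^\kappa$. For each $g\in L_c^\infty$,
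\[
2qE_n(g)=\int K_n^{1-q}|g|^q\longrightarrow\|g\|_{L^q}^q .
\]
Proposition \ref{prop-minmax} thus gives an approximating sequence with $\limsup2q\cL_n(\psi_n)\le c_*$. By Lemma \ref{lem-pot}(a),
\begin{equation}\label{eq-level}
2q\cL_n(\psi_n)=\int K_n^{1-q}f_n(x,t_n)^q\ge\int f_n(x,t_n)^q .
\end{equation}
Choose $y_n$ as in the previous proof. If $(y_n)$ is bounded, that proof applies without translations and produces a bound state.

Suppose instead that $|y_n|\to\infty$. Then $\phi_n(\cdot+y_n)\rightharpoonup\phi\ne0$ in $Y$, and $W_n(\cdot+y_n)\rightharpoonup g\beta$ in $L^q$. By \eqref{eq-level} and the decay of $V$,
\[
\|g\|_{L^q}^q\le c_*,\qquad (\cD-g\beta)\phi=\omega\phi .
\]
We have $g\ne0$ because $\omega\notin\sigma(\cD)$. By Lemma \ref{lem-regularity} and $q>d$, we have $g\phi\in L^2$ and $\phi\in H^1$. The components $u,v$ of $\phi$ in $\bS_+,\bS_-$ satisfy $(\cD-g\beta)u=\omega v$ and $(\cD-g\beta)v=\omega u$. In particular $u\ne0$.

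Let $\zeta_R(x)=\zeta_1(x/R)$, where $\zeta_1$ is a cutoff function supported in $\{|x|\le1\}$ and equal to $1$ on $\{|x|\le\frac12\}$. Testing the second equation with $\zeta_R^2u$, we find
\[
\int|(\cD-g\beta)(\zeta_Ru)|^2-\omega^2\int|\zeta_Ru|^2=\int|\nabla\zeta_R|^2|u|^2=o(R^{-2}).
\]
Let $u_R$ and $g_R$ be the translates of $\zeta_Ru$ and $g\mathbf 1_{\{|x|\le R\}}$ by a vector of length $2R$. For large $R$, their supports avoid those of the elements of $\cN_0$, and there $U\ge\omega+c/(9R^2)$. Hence, for large $R$,
\[
a_{g_R}(u_R)\le o(R^{-2})-\frac c{9R^2}\|u_R\|_{L^2}^2<0 .
\]

Fix such an $R$. For small $\eta>0$, the function $\tilde g:=(1-\eta)g_R\mathbf 1_{\{|g_R|\le1/\eta\}}\in L_c^\infty$ still satisfies $a_{\tilde g}(u_R)<0$. Then $a_{\tilde g}$ is negative definite on $\cN_0\oplus\R u_R$, and \eqref{eq-crit} gives
\[
c_*\le\|\tilde g\|_{L^q}^q<\|g\|_{L^q}^q\le c_* .
\]
This contradiction excludes $|y_n|\to\infty$.
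\end{proof}

\appendix

\section{Dirac operators with an oscillating mass}\label{app-mass}

A rapidly oscillating mass lowers the effective velocity of a Dirac operator in the direction of the oscillation. Effects of this kind are familiar for graphene superlattices (see, e.g., \cite{P} for electric potentials). Iterating the corresponding two-scale expansion, we obtain states of arbitrarily low energy in any ball.

\begin{lemma}\label{lem-mass}
For every ball $B\subset\R^d$ and every $\eta>0$, there are a real $\mu\in C^\infty(\R^d)$ and a nonzero $\varphi\in C_c^\infty(B,\bS_+)$ such that $\|(\cD_0+\mu\beta)\varphi\|_{L^2}\le\eta\|\varphi\|_{L^2}$.
\end{lemma}

\begin{proof}
For $\lambda\in(0,\infty)^d$ set
\[
D_\lambda:=-i\sum_j\lambda_j\alpha_j\partial_j,\qquad \gamma(\lambda):=\inf_{\mu,\varphi}\frac{\|(D_\lambda+\mu\beta)\varphi\|_{L^2}}{\|\varphi\|_{L^2}},
\]
with $\mu$ and $\varphi$ as in the statement. Let $c>1$ be the mean value of $\cosh(2\sin\tau)$. We claim that $\gamma(\lambda)\le\gamma(\lambda')$ whenever $\lambda'$ is obtained by dividing one entry of $\lambda$ by $c$. Applying this to each entry in turn gives
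\[
\gamma(1,\dots,1)\le\gamma(c^{-1},\dots,c^{-1})=c^{-1}\gamma(1,\dots,1),
\]
so that $\gamma(1,\dots,1)=0$, as required.

It suffices to prove the claim for the first entry. The Hermitian involution $\Gamma:=i\alpha_1\beta$ anticommutes with $\alpha_1$ and $\beta$, and it commutes with $\Theta$ and with $\alpha_j$ for $j\ne1$. Let $S(\tau):=e^{\Gamma\sin\tau}$. The mean value of $S^2$ is $c$, so $S^2-c$ has a periodic primitive $R$, which we choose to commute with $\Theta$.

Given $\mu$ and $\varphi$, write $D^\perp:=-i\sum_{j\ne1}\lambda_j\alpha_j\partial_j$, $h:=(D_{\lambda'}+\mu\beta)\varphi$ and $S_n:=S(nx_1)$. Define
\[
\mu_n:=c\mu-n\lambda_1\cos(nx_1),\qquad \varphi_n:=S_n\Big(\varphi+\frac{i}{n\lambda_1}\,\alpha_1R(nx_1)(h-D^\perp\varphi)\Big).
\]
Since $h$ and $D^\perp\varphi$ take values in $\bS_-$, we have $\varphi_n\in C_c^\infty(B,\bS_+)$. The commutation rules and $-i\alpha_1\Gamma=\beta$ give
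\[
S_n(D_\lambda+\mu_n\beta)S_n=-i\lambda_1\alpha_1\partial_1+S_n^2D^\perp+c\mu\beta .
\]
Consequently, uniformly on $B$,
\[
S_n(D_\lambda+\mu_n\beta)\varphi_n=ch+(S_n^2-c)D^\perp\varphi+(S_n^2-c)(h-D^\perp\varphi)+O(\tfrac1n)=S_n^2h+O(\tfrac1n).
\]
As $S_n^2\rightharpoonup c$, we get $\|(D_\lambda+\mu_n\beta)\varphi_n\|_{L^2}^2\to c\|h\|_{L^2}^2$ and $\|\varphi_n\|_{L^2}^2\to c\|\varphi\|_{L^2}^2$. This proves the claim.
\end{proof}

\section{Two auxiliary results}\label{app-aux}

The first result is a finite-dimensional form of the classical index estimate for min-max critical points (compare \cite{LS}).

\begin{lemma}\label{lem-finite}
Let $F$ be an even $C^2$ function on a finite-dimensional Euclidean space, with $F(0)=0$ and $F\to-\infty$ at infinity. Assume that $F\ge c_1>0$ on the sphere $\{|x|=r\}$ of a subspace $X_1$ of codimension $j-1$, and that $F\le c_2$ on a subspace $X_2$ of dimension $j$. Then $F$ has a critical point with value in $[c_1,c_2]$ and Morse index at most $j$.
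\end{lemma}

\begin{proof}
Suppose not. Having more than $j$ negative directions is an open condition on the Hessian. By compactness, there is $\eta\in(0,c_1/4)$ such that every function $\tilde F$ sufficiently $C^2$-close to $F$ has only critical points of index larger than $j$ in $\{c_1-2\eta\le\tilde F\le c_2+2\eta\}$. This region avoids the origin, so we may take $\tilde F$ even, Morse in the region, and with $|\tilde F-F|<\eta$.

Pick regular values $c_1'\in(c_1-2\eta,c_1-\eta)$ and $c_2'\in(c_2+\eta,c_2+2\eta)$. The set $\{\tilde F\le c_2'\}$ contains $X_2$. It is obtained from $\{\tilde F\le c_1'\}$ by attaching antipodal pairs of cells of dimension larger than $j$. Cellular approximation therefore gives a continuous odd map $h:X_2\to\{F<c_1\}$ that equals the identity outside a ball.

The set $\{x\in X_2:|h(x)|<r\}$ is a bounded symmetric open neighborhood of $0$. By the Borsuk--Ulam theorem, some point $x$ of its boundary has $h(x)\in X_1$. Then $|h(x)|=r$, so $F(h(x))\ge c_1$, a contradiction.
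\end{proof}

\begin{lemma}\label{lem-regularity}
Let $\psi\in Y$ solve $\cD_0\psi=W\psi$ with $W\in L^d+L^\infty$. Then $\psi\in L^r$ for every finite $r\ge2$ such that $H^1\subset L^r$. In particular, every solution $\psi\in Y$ of \eqref{eq-nld} belongs to $H^1$.
\end{lemma}

\begin{proof}
We may assume that $r\ge2^\sharp$. Write $W=W_1+W_2$, with $W_1$ small in $L^d$ and $W_2$ bounded, and let $R:=(\cD_0+i)^{-1}$. Then
\[
\psi-RW_1\psi=R(W_2+i)\psi\in H^1 .
\]
For $1/r'=1/r+1/d$, the operator $R$ maps $L^{r'}$ into $W^{1,r'}\subset L^r$. Thus $RW_1$ is a contraction on $L^r$, and likewise on $L^{2^\sharp}$. The Neumann series gives $\psi\in L^r$.

For \eqref{eq-nld} we have $|W|\le C(1+|\psi|^{2/(d-1)})$. Hence $\psi\in L^2\cap L^6$, and $|\cD_0\psi|\le C(|\psi|+|\psi|^3)\in L^2$.
\end{proof}

\end{document}
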